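\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{algo}{Algorithm}

\newcommand{\G}{\mathsf{G}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ent}{Ent}

\title{Convergence of Kinetic Langevin Monte Carlo on Lie Groups\\
from One Entropy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
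\maketitle

\begin{abstract}
Kong and Tao introduced a kinetic Langevin sampler on compact Lie groups. Their main theorem states that, for every $L$-smooth potential, the underlying diffusion and its splitting discretization converge exponentially in $W_2$, the latter up to a bias $O(h^{1/2})$. We give a short proof. Both statements follow by iterating one inequality: after a fixed time, the relative entropy of the diffusion is at most a fraction of the entropy of any comparison law, plus a multiple of the squared $W_2$ distance from that law to the initial one. The inequality comes from differentiating a twisted Fisher information. Noncommutativity contributes a single term, which a Gaussian integration by parts controls. The rate is explicit and depends only on $L$, the diameter and the friction. The initial error is measured in $W_2$ itself, and the initial law, the friction and the step size are arbitrary.
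\end{abstract}

\section{Introduction}

Many gradient-based samplers discretize a diffusion that has the target as its equilibrium. Kinetic Langevin Monte Carlo (KLMC) gives the sampled variable a momentum and injects noise into the momentum alone. A convergence proof must therefore explain how randomness reaches the position.

In Euclidean space, two methods for doing so are well established. One builds a coupling and a cost function adapted to it \cite{EGZ}. The other, entropic hypocoercivity, adds to the entropy a correction that mixes position and momentum derivatives \cite{Vhypo}; see \cite{Ma} for its use in sampling. On a curved space the second method meets an obstacle, since curvature produces error terms that carry unbounded powers of the momentum \cite{Vcurved}. Sec.~\ref{sec:related} discusses earlier work and the ideas we take from it.

Kong and Tao \cite{KT} constructed KLMC on compact Lie groups and analyzed it by the first method. They use a mixture of reflection and synchronous couplings, a tuned semi-distance, and the derivative of the group logarithm. For the algorithm they also need an auxiliary SDE and a substitute for the triangle inequality. This paper proves their convergence theorem by the second method, without those constructions. On a group the obstacle can be removed, because the Lie bracket is antisymmetric while a Hessian is symmetric.

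\subsection{Summary of the main results}

The argument has three parts.
\begin{enumerate}
\item One time derivative, with fixed numerical coefficients, transfers dissipation from the momentum to the position (Lemma~\ref{lem:diss}).
\item Classical inequalities for the target turn this into a contraction of entropy that tolerates errors in $W_2$ (Thm.~\ref{thm:key}).
\item That tolerance absorbs both the initial error and the numerical error. The algorithm then needs only a Gronwall estimate on a bounded time interval (Lemma~\ref{lem:block}).
\end{enumerate}

Let $\G$ be a Lie group with Lie algebra $\g$. Let $U:\G\to\mathbb R$ be a potential and $F:\G\to\g$ its left-trivialized gradient. Writing $g\xi$ for the left translate of $\xi\in\g$ to $g$, the dynamics of \cite{KT} with friction $\gamma>0$ is
\begin{equation}\label{eq:sde}
\dot g=g\xi,\qquad
\dd\xi=-\gamma\xi\,\dd t-F(g)\,\dd t+\sqrt{2\gamma}\,\dd W_t .
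\end{equation}
Its target is $\nu_*\propto\exp(-U(g)-|\xi|^2/2)\,\dd g\,\dd\xi$, where $\dd g$ is Haar measure.

\begin{algo}[KLMC on a Lie group \cite{KT}]\label{alg}
Fix $h>0$ and start from $\tilde g_0\in\G$, $\tilde\xi_0=0$. With independent standard Gaussian vectors $Z_k\in\g$, iterate
\begin{equation}\label{eq:scheme}
\tilde\xi_{k+1}=e^{-\gamma h}\tilde\xi_k-\frac{1-e^{-\gamma h}}{\gamma}F(\tilde g_k)
+\sqrt{1-e^{-2\gamma h}}\,Z_k,\qquad
\tilde g_{k+1}=\tilde g_k\exp(h\tilde\xi_{k+1}).
\end{equation}
\end{algo}

Let $\nu_t$ and $\tilde\nu_k$ be the laws of \eqref{eq:sde} and \eqref{eq:scheme} when started from an arbitrary law $\nu_0$.

\begin{theorem}[Convergence of the dynamics and of the sampler (informal version)]\label{thm:informal}
If $\G$ is compact and connected and $U$ is $L$-smooth, then
\[
W_2(\nu_t,\nu_*)\le Ke^{-ct}\,W_2(\nu_0,\nu_*),\qquad
W_2(\tilde\nu_k,\nu_*)\le Ke^{-ckh}\,W_2(\nu_0,\nu_*)+O(h^{1/2}).
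\]
Thms.~\ref{thm:sde} and~\ref{thm:alg} give $c$, $K$ and the bias explicitly.
\end{theorem}

Kong and Tao measure the initial error by a cost $W_\rho$ that dominates a multiple of $W_2^2$. Thm.~\ref{thm:informal} therefore gives their two bounds, with $\sqrt{W_\rho(\nu_0,\nu_*)}$ on the right as in their formal continuous-time statement. The square root is necessary.

Our constants differ from theirs. For $\gamma\le2\sqrt L$, which includes the friction they recommend, our rate is at least an absolute multiple of theirs. For large friction their formula cannot hold in general. In one respect our constants are weaker than the ones they state: for general $\nu_0$, the prefactor $K$ depends on the curvature. This dependence can be removed for the initialization of Algorithm~\ref{alg} (Rmk.~\ref{rmk:rest}). Sec.~\ref{sec:compare} justifies these comparisons.

\section{Preliminaries}\label{sec:prelim}

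\subsection{The group and its metric}

\begin{assumption}[Geometry]\label{ass:G}
$\G$ is a compact connected Lie group of dimension $m\ge1$, and $\g$ carries an inner product for which every $\ad_x=[x,\cdot\,]$ is skew-adjoint.
\end{assumption}

Such an inner product exists and defines a bi-invariant metric \cite{Milnor}, with distance $d$ and diameter $D$. The distance $W_2$ refers to the product metric on $\G\times\g$. Fix an orthonormal basis $(e_i)$ of $\g$. The geodesics are the curves $g\exp(sx)$, and the Ricci tensor is $-1/4$ times the Killing form:
\begin{equation}\label{eq:ric}
\ip{x}{\Ric x}=\tfrac14\textstyle\sum_k|[e_k,x]|^2 .
\end{equation}
The operator $\Ric$ is nonnegative and commutes with every $\ad_x$. Let $r$ be its largest eigenvalue.

If two curves $g_t,\hat g_t$ have velocities $g_t\xi_t$ and $\hat g_t\hat\xi_t$, then $g_t\hat g_t^{-1}$ has velocity $g_t(\xi_t-\hat\xi_t)\hat g_t^{-1}$. By bi-invariance,
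\begin{equation}\label{eq:speed}
d(g_t,\hat g_t)\le d(g_0,\hat g_0)+\int_0^t|\xi_s-\hat\xi_s|\,\dd s .
\end{equation}
We write $X_iu(g)=\frac{\dd}{\dd s}u(g\exp(se_i))|_{s=0}$ and $Xu=\sum_i(X_iu)e_i$, so that $F=XU$. The symbols $\partial_i$, $\nabla$ and $\Delta$ always act on $\xi$.

\subsection{Smoothness of the potential}

\begin{assumption}[$L$-smoothness]\label{ass:U}
$|F(g)-F(\hat g)|\le L\,d(g,\hat g)$ for all $g,\hat g\in\G$.
\end{assumption}

Assumptions~\ref{ass:G} and~\ref{ass:U} are those of \cite{KT} and are in force throughout. Since $F$ vanishes at a minimizer of $U$, we have $|F|\le LD$ and $\max U-\min U\le LD^2/2$. If $U$ is smooth, the matrix $B_{ik}=X_iF_k$ has operator norm at most $L$, and $\Hess U\ge-L$.

\subsection{Classical functional inequalities}

Let $\mu_*=e^{-V}\mathrm{vol}$ be a probability measure with finite second moment on a complete connected Riemannian manifold, with $V$ smooth. For $\nu=u\mu_*$, set
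\[
H(\nu)=\int u\log u\,\dd\mu_*,\qquad I(\nu)=\int\frac{|\operatorname{grad}u|^2}{u}\,\dd\mu_* ,
\]
and put $H(\nu)=\infty$ if $\nu$ has no density. The entropy $H$ is weakly lower semicontinuous, and it does not increase under a Markov kernel that preserves $\mu_*$. We say that $\mathrm{LSI}(\theta)$ holds if $H\le\frac\theta2I$. We use five standard facts, none of which concerns kinetic dynamics.
\begin{enumerate}
\item[(F1)] If $\Ric+\Hess V\ge1$, then $\mathrm{LSI}(1)$ holds (Bakry--\'Emery; \cite[Ch.~5]{BGL}).
\item[(F2)] The normalized volume of a compact manifold with $\Ric\ge0$ and diameter $D$ satisfies $\mathrm{LSI}(D^2)$ \cite[Sec.~7]{Ledoux}.
\item[(F3)] Reweighting by $e^{-U}$ multiplies $\theta$ by at most $e^{\max U-\min U}$ (Holley--Stroock), and $\mathrm{LSI}(\theta)$ is preserved by products \cite[Ch.~5]{BGL}.
\item[(F4)] $\mathrm{LSI}(\theta)$ implies $W_2^2(\nu,\mu_*)\le2\theta H(\nu)$ (\cite{OV}; \cite[Thm.~22.17]{Vot}).
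\item[(F5)] Suppose $\Ric+\Hess V\ge-L$. If $\nu,\mu$ have finite entropies and second moments, and $\nu$ has a Lipschitz density, then the HWI inequality holds (\cite{OV}; \cite[Cor.~20.13]{Vot}):
\[
H(\nu)\le H(\mu)+W_2(\nu,\mu)\sqrt{I(\nu)}+\tfrac L2W_2^2(\nu,\mu).
\]
\end{enumerate}
On $\G\times\g$, the reference measure for $H$ and $I$ is always $\nu_*$.

\section{The sampling SDE and its densities}\label{sec:sde}

By rescaling and mollification (Sec.~\ref{sec:reduce}), we may assume that $\gamma=1$ and that $U$ is smooth. We do so in all lemmas, in Thm.~\ref{thm:key}, and in the proofs of the main theorems. Put
\[
\ell=1+L,\qquad \Theta=e^{LD^2/2}(1+\ell^2D^2),\qquad c=10^{-5}/\Theta .
\]
The letter $C$ denotes positive quantities, changing from line to line, that are bounded by $e^{C_0\ell}$ with $C_0$ an absolute constant. All laws have finite second moments, since otherwise the main theorems are trivial.

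Let $P_t$ be the semigroup of \eqref{eq:sde}. Call a law \emph{regular} if its density with respect to $\nu_*$ is smooth, positive, and constant outside a compact set. Regular laws are dense for $W_2$, as one sees by truncating, mollifying, and mixing with a little of $\nu_*$. The next two lemmas let us compute with them and then pass to the limit.

\begin{lemma}[Evolution of regular laws]\label{lem:reg}
$P_t$ preserves $\nu_*$. If $\nu$ is regular, then $\nu P_t=f_t\nu_*$, where
\begin{equation}\label{eq:pde}
\partial_tf=\cA f,\qquad \cA=-\xi\cdot X+F\cdot\nabla+\Delta-\xi\cdot\nabla .
\end{equation}
On bounded time intervals, $f$, $1/f$ and all iterated derivatives of $f$ along $X_i,\partial_i$ are bounded.
\end{lemma}

\begin{lemma}[Finite-time stability]\label{lem:stab}
$W_2(\nu P_t,\mu P_t)\le\sqrt2\,e^{\ell t}\,W_2(\nu,\mu)$ for all $\nu,\mu$ and $t\ge0$.
\end{lemma}

\section{Convergence of the dynamics in continuous time}\label{sec:cont}

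We first choose a weight on position derivatives, then build a Lyapunov functional, and finally deduce the $W_2$ bound. The proofs are in Sec.~\ref{sec:proofcont}.

\subsection{Choice of weight}

Let $S$ be the symmetric operator on $\g$ that acts by $\max(\ell^2,\lambda)^{-1/2}$ on the $\lambda$-eigenspace of $\Ric$. It commutes with every $\ad_x$. By \eqref{eq:ric}, for every $x\in\g$,
\begin{equation}\label{eq:S}
|Sx|\le|x|,\qquad |SBx|\le|x|,\qquad
\textstyle\sum_k|[e_k,Sx]|^2\le4|x|^2,\qquad |x|^2\le(\ell^2+r)|Sx|^2 .
\end{equation}
For a law $f\nu_*$, write $\E$ for its expectation and $\norm{\cdot}$ for its $L^2$ norm. Set
\[
a=\nabla\log f,\qquad b=X\log f,\qquad I_S=\norm a^2+\norm{Sb}^2 .
\]
The weight discounts strongly curved directions, which keeps $r$ out of the rate. We can afford this because the log-Sobolev inequality improves in the same directions.

\begin{lemma}[Weighted log-Sobolev inequality]\label{lem:lsi}
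$H\le\frac\Theta2I_S$. Consequently, $W_2^2(\nu,\nu_*)\le2\Theta H(\nu)$ for every $\nu$.
\end{lemma}

\subsection{Design of the Lyapunov functional}

The entropy dissipates only $\norm a^2$. To recover $b$, we follow the single vector field $v=S(4a+tb)$. Transport turns $a$ into $a-tb$ to first order, so the derivative of $v$ contains the damping term $(1-4)Sb$.

\begin{lemma}[Dissipation]\label{lem:diss}
Along the flow from a regular law, let $\Phi(t)=t^4H+\frac{t^5}{400}\norm v^2$. Then
\[
\Phi'(t)\le4t^3H-\frac{t^6}{1600}I_S\qquad(0\le t\le1).
\]
\end{lemma}

The powers of $t$ have two purposes. They make $\Phi(0)=0$, so no initial entropy or Fisher information appears. They also match the term $t^3\sqrt{I_S}$, produced by applying (F5) to $t^3H$, with the dissipation $t^6I_S$.

\subsection{Contractivity of entropy up to a transport error}

\begin{theorem}[The entropy inequality]\label{thm:key}
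There is $A=C(1+r)\ge1$ such that, for all laws $\nu,\mu$ and all $\tau\ge1$,
\[
e^{4c}H(\nu P_\tau)\le H(\mu)+A\,W_2^2(\nu,\mu).
\]
\end{theorem}

With $\mu=\nu_*$ this converts a $W_2$ bound into an entropy bound. With $\mu=\nu$ it gives exponential decay. Other choices of $\mu$ will handle the discretization.

\subsection{$W_2$ error bound for the SDE}

For general friction, the constants become
\begin{equation}\label{eq:const}
\begin{gathered}
\Theta=e^{LD^2/2}\bigl(1+(\gamma+L/\gamma)^2D^2\bigr),\qquad c=\frac{\gamma}{10^5\,\Theta},\\
K=e^{C_0(1+L/\gamma^2)}(\gamma+\gamma^{-1})\sqrt{\Theta\,(1+r/\gamma^2)},
\end{gathered}
\end{equation}
where $C_0$ is an absolute constant.

\begin{theorem}[Error of the SDE]\label{thm:sde}
Under Assumptions~\ref{ass:G} and~\ref{ass:U}, for every $\gamma>0$, every $\nu_0$ and every $t\ge0$,
\[
W_2(\nu_t,\nu_*)\le Ke^{-ct}\,W_2(\nu_0,\nu_*).
\]
\end{theorem}

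\section{Convergence of the sampler in discrete time}\label{sec:disc}

We compare the sampler with the SDE over blocks of time of length about one, and let Thm.~\ref{thm:key} carry the error from each block to the next. The proofs are in Sec.~\ref{sec:proofdisc}.

\subsection{The splitting scheme}

The momentum step in \eqref{eq:scheme} solves the second equation of \eqref{eq:sde} with the position frozen. We can therefore drive the sampler and the SDE by the same Brownian motion. Then
\begin{equation}\label{eq:duhamel}
\xi_t=e^{-t}\xi_0-\int_0^te^{s-t}F(g_s)\,\dd s+\sqrt2\int_0^te^{s-t}\,\dd W_s ,
\end{equation}
and $\tilde\xi_k$ satisfies the same formula at $t=kh$, with $\tilde\xi_0$ and $\tilde g_{\lfloor s/h\rfloor}$ in place of $\xi_0$ and $g_s$. Writing $\norm\cdot$ for the $L^2$ norm of a random variable, we get
\begin{equation}\label{eq:moment}
\norm{\xi_t}\le e^{-t}\norm{\xi_0}+LD+\sqrt m,\qquad
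\norm{\tilde\xi_k}\le e^{-kh}\norm{\tilde\xi_0}+LD+\sqrt m .
\end{equation}
The scheme analyzed in \cite{KT} is \eqref{eq:scheme}, while the pseudocode there moves the position by $\exp(h\tilde\xi_k)$. Our proofs cover both versions.

\subsection{Discretization error over one block}

\begin{lemma}[Finite-time numerical error]\label{lem:block}
If $h\le1$ and $kh\le2$, then for every initial law,
\[
W_2(\tilde\nu_k,\nu_{kh})\le C\sqrt h\,\bigl(\norm{\xi_0}+D+\sqrt m\bigr).
\]
\end{lemma}

\subsection{Error propagation and the global $W_2$ bound}

At the end of each block we take $\nu$ in Thm.~\ref{thm:key} to be the law of the sampler. We take $\mu$ to be the law it would have had if that last block had been integrated exactly. The entropy of the sampler itself is never needed.

\begin{theorem}[Nonasymptotic error of the sampler]\label{thm:alg}
Under Assumptions~\ref{ass:G} and~\ref{ass:U}, with the constants \eqref{eq:const}, for all $\gamma,h>0$, every $\nu_0$ and every $k\ge0$,
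\[
W_2(\tilde\nu_k,\nu_*)\le Ke^{-ckh}\,W_2(\nu_0,\nu_*)+K\,(\gamma D+\sqrt m)\sqrt{\Theta\gamma h}.
\]
\end{theorem}

\begin{remark}[Starting at rest]\label{rmk:rest}
Suppose the initial momentum is zero, as in Algorithm~\ref{alg}. In the decaying terms of Thms.~\ref{thm:sde} and~\ref{thm:alg}, the factor $\sqrt{1+r/\gamma^2}$ of $K$ can then be replaced by $1+\gamma D$. The constants in those terms then depend only on $L$, $D$ and $\gamma$. See Sec.~\ref{sec:rest}.
\end{remark}

\appendix

\section{Further discussion of related work}

No proof in the later appendices depends on this one.

\subsection{Hypocoercivity in flat and curved spaces}\label{sec:related}

The dynamics, the sampler and the convergence statement are due to Kong and Tao \cite{KT}. Correcting the entropy by a twisted Fisher information is Villani's method \cite{Vhypo}, and weighting such a functional by powers of time is H\'erau's \cite{Herau}. Smoothing from $W_2$ to entropy is known for reversible diffusions \cite{BoGL} and for Euclidean kinetic ones \cite{GW}. Following it by entropy decay and Talagrand's inequality is a known route to $W_2$ convergence, recalled for instance in \cite{Salem}.

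Still in Euclidean space, Lu \cite{Lu} and Li and Lu \cite{LiLu} obtain entropy decay from a corrector built with optimal transport. They assume convexity, or a negative Hessian bound small enough relative to the Talagrand constant. The space-time HWI inequality of \cite{LiLu} also allows a general spatial comparison law. Combining a finite-time numerical error with contraction of the exact flow is a standard device; see, e.g., \cite{LLW}. Altschuler, Chewi and Zhang \cite{ACZ} convert local errors of Euclidean kinetic samplers into relative entropy, as we do in Sec.~\ref{sec:disc}, by a different method.

On manifolds, decay in $L^2(\nu_*)$ is proved in \cite{GM,EL,YWZ}. Villani \cite{Vcurved} proves convergence in entropy on general compact manifolds, for initial laws with sufficiently many moments, after developing a hypoelliptic regularity theory. For groups, identity \eqref{eq:ibp} below eliminates the momentum weight from the curvature term, so we need no such theory. We have not seen that identity used in earlier work.

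\subsection{Comparison with the statement of Kong and Tao}\label{sec:compare}

\paragraph{The initial error.}
The cost that defines $W_\rho$ in \cite{KT} is
\[
\rho=\psi(s)\bigl(1+\beta|\xi-\hat\xi|^2\bigr),\qquad
s=\alpha\,d(g,\hat g)+\bigl|\log(\hat g^{-1}g)+\gamma^{-1}(\xi-\hat\xi)\bigr| .
\]
Here $\alpha,\beta>0$, and $\psi$ is bounded, concave and nondecreasing, with $\psi(0)=0$ and $\psi'(0)=1$. Let $w$ be the product distance between the two points. Since $d(g,\hat g)\le s/\alpha$ and $|\xi-\hat\xi|\le\gamma(1+1/\alpha)s$, concavity gives $\psi(s)\gtrsim\min(w,1)$. Since $d(g,\hat g)\le D$, the second factor is $\gtrsim1+w^2$. Hence $\rho\gtrsim w^2$ and $W_2\lesssim\sqrt{W_\rho}$, with constants depending only on $\alpha,\beta,\psi,\gamma,D$.

\paragraph{The square root.}
It is present in \cite[Sec.~4.4]{KT} but missing from the informal statements and from \cite[Sec.~5.5]{KT}. To see that it is needed, shift a fraction $\epsilon$ of $\nu_*$ by a momentum of length $\epsilon^{-1/4}$. Then $W_2(\nu_0,\nu_*)\gtrsim\epsilon^{1/4}$ while $W_\rho(\nu_0,\nu_*)\lesssim\epsilon^{1/2}$. So the bounds without the root fail at $t=0$, and at $k=1$ as $h\to0$. With the root restored, the argument of \cite{KT} leads to a bias $h^{1/4}$. Thm.~\ref{thm:alg} proves the announced $h^{1/2}$.

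\paragraph{The rate.}
The rate $c_*$ given in \cite{KT} is at most $\gamma e^{-\Lambda}$, where $\Lambda=12.5\,L^3D^2/\gamma^4$. If $\gamma\le2\sqrt L$, then $\Theta\le e^{0.64\Lambda}(1+8\Lambda)\le9e^\Lambda$, so $c$ is at least an absolute multiple of $c_*$. At $\gamma=\sqrt L$ the exponent improves from $12.5\,LD^2$ to $LD^2/2$.

For $L=1$ and $\gamma=\sqrt D\to\infty$, the constants of \cite{KT} are polynomial in $D$, which is impossible. Take $U(x)=(D/2\pi)^2\cos(2\pi x/D)$ on $\mathbb R/2D\mathbb Z$, and start from $\nu_*$ conditioned on one of the two wells. The probability of leaving the well by time $t$ is at most twice the stationary mean number of barrier crossings, which is $O(te^{-D^2/(2\pi^2)})$.

\paragraph{The prefactor.}
The prefactor stated in \cite{KT} does not involve curvature. It is derived from a $W_\rho$ contraction between any two absolutely continuous laws \cite[Sec.~4.3]{KT}, and that contraction fails on nonabelian groups. Take $U=0$ and choose $q\in\G$, $x\in\g$ with $\Ad_qx\ne x$. Both $\xi_t$ and $\Ad_{g_t}\xi_t$ are then Ornstein--Uhlenbeck processes. So if $\xi_0=\lambda x+O(1)$, then $\Ad_{g_t}x-\Ad_{g_0}x\to0$ in probability as $\lambda\to\infty$, for each fixed $t$. Start one copy with $g_0$ near the identity, and another from the left translate of that law by $q$. Their initial cost is at most $\sup\psi$. For large $\lambda$, their cost at time $t$ exceeds a positive constant independent of $t$.

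This example does not rule out a curvature-free $K$ for convergence to $\nu_*$ from every initial law. We do not prove such a bound.

\section{Details for Secs.~\ref{sec:prelim} and~\ref{sec:sde}}

\subsection{Reduction to unit friction and a smooth potential}\label{sec:reduce}

Multiply the inner product by $\gamma^2$, and use the time $\gamma t$ and the momentum $\xi/\gamma$. Then \eqref{eq:sde} and \eqref{eq:scheme} keep their form, with
\[
(\gamma,L,D,r,h)\quad\text{replaced by}\quad(1,\;L/\gamma^2,\;\gamma D,\;r/\gamma^2,\;\gamma h).
\]
Position distances are multiplied by $\gamma$ and momentum distances are unchanged. Thus $W_2$ changes by a factor between $1$ and $\gamma$, and the case $\gamma=1$ of the main theorems gives \eqref{eq:const} in general.

Let $(\varphi_n)$ be a smooth approximate identity on $\G$, and set $U_n(g)=\int U(qg)\varphi_n(q)\,\dd q$. Then $U_n$ is smooth, $XU_n(g)=\int F(qg)\varphi_n(q)\,\dd q$ is $L$-Lipschitz, and $(U_n,XU_n)\to(U,F)$ uniformly. The Gibbs measures converge in $W_2$. With common noise and initial state, the trajectories converge uniformly on bounded time intervals, by \eqref{eq:speed} and Gronwall's inequality, and so does each iterate of the sampler. The bounds of Thms.~\ref{thm:sde} and~\ref{thm:alg} therefore pass from $U_n$ to $U$.

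\subsection{Proofs of Lemmas~\ref{lem:reg} and~\ref{lem:stab}}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
For a fixed Brownian path, the solution of \eqref{eq:sde} is smooth in its initial point. Its first variation $(\eta,\zeta)=(g^{-1}\delta g,\delta\xi)$ solves
\[
\dot\eta=\zeta-[\xi,\eta],\qquad\dot\zeta=-\zeta-B^\top\eta .
\]
Since $\ip{\eta}{[\xi,\eta]}=0$, Gronwall's inequality bounds $(\eta,\zeta)$ on bounded time intervals, uniformly in the path and the initial point. Higher variations solve the same linear system with sources that are bounded by induction, because the derivatives of the unbounded coefficient $\xi$ are lower variations. So $P_t$ preserves the class $\mathcal C$ of bounded smooth functions whose iterated derivatives along $X_i,\partial_i$ are all bounded. On this class, $\partial_tP_t\varphi=\mathcal LP_t\varphi$, where
\[
\mathcal L=\xi\cdot X-F\cdot\nabla+\Delta-\xi\cdot\nabla .
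\]

The flip $\mathcal R\varphi(g,\xi)=\varphi(g,-\xi)$ conjugates $\mathcal L$ to $\cA$. Hence $f_t=\mathcal RP_t\mathcal Rf_0$ lies in $\mathcal C$, is at least $\min f_0$, and solves \eqref{eq:pde}. In $L^2(\nu_*)$ we have $X_i^*=F_i-X_i$ and $\partial_i^*=\xi_i-\partial_i$, so $\cA$ and $\mathcal L$ are adjoint on $\mathcal C$. Thus $\int f_s\,P_{t-s}\varphi\,\dd\nu_*$ is constant in $s$, which shows that $\nu P_t=f_t\nu_*$. The case $f_0=1$ gives invariance.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Couple the initial points optimally and use the same noise. By \eqref{eq:speed} and \eqref{eq:duhamel}, the quantities $x_t=d(g_t,\hat g_t)$ and $y_t=|\xi_t-\hat\xi_t|$ satisfy $x_t\le x_0+\int_0^ty_s\,\dd s$ and $y_t\le y_0+L\int_0^tx_s\,\dd s$. Hence $x_t+y_t\le e^{\ell t}(x_0+y_0)$.
\end{proof}

\section{Proofs for Sec.~\ref{sec:cont}}\label{sec:proofcont}

\subsection{Proof of Lemma~\ref{lem:lsi}}\label{sec:prooflsi}

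Let $\n$ be the sum of the eigenspaces of $\Ric$ with eigenvalue larger than $\ell^2$. Both $\n$ and $\n^\perp$ are ideals, so they commute. Split $X=X^{\n}+X^\perp$ accordingly. Let $\N$ be the connected normal subgroup with Lie algebra $\n$, and give it the bi-invariant metric $|S^{-1}x|^2=\ip{x}{\Ric x}$. This metric equals its own Ricci tensor. So $\N$ is compact by Myers' theorem, and it satisfies $\mathrm{LSI}(1)$ by (F1).

Normalize Haar measures to have mass one, and write $\Ent u=\int u\log u-\int u\,\log\int u$. For smooth $u>0$ on $\G$, put
\[
\bar u(g)=\int_\N u(gn)\,\dd n=\int_\N u(ng)\,\dd n ,
\]
where the two integrals agree because $\N$ is normal. The first shows that $X^{\n}\bar u=0$, and the second that $X^\perp\bar u=\overline{X^\perp u}$. Use $\mathrm{LSI}(1)$ on each coset, and use (F2) followed by Cauchy--Schwarz for $\bar u$:
\[
\Ent_\G u=\int_\G\Ent_\N\bigl(u(g\,\cdot)\bigr)\,\dd g+\Ent_\G\bar u
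\le\frac12\int\frac{|SX^{\n}u|^2}{u}\,\dd g+\frac{D^2}2\int\frac{|X^\perp u|^2}{u}\,\dd g .
\]
On $\n^\perp$ we have $S=1/\ell$. So Haar measure satisfies $\mathrm{LSI}(1+\ell^2D^2)$ for the metric $|S^{-1}\cdot|$, in which the gradient of $u$ has length $|SXu|$. By (F3), and (F1) for the Gaussian factor, $H\le\frac\Theta2I_S$. Since $I_S\le I$, (F4) gives the second claim. \qed

\subsection{Proof of Lemma~\ref{lem:diss}}

Lemma~\ref{lem:reg} justifies all differentiations and integrations by parts below. Put $J=\norm v^2$.

\paragraph{Time derivatives.}
Skew-adjointness of $\ad$ gives $\sum_k\xi_k[X_i,X_k]f=\ip{[e_i,\xi]}{Xf}=\ip{e_i}{[\xi,Xf]}$. Differentiating \eqref{eq:pde} therefore yields
\[
(\partial_t-\cA)\nabla f=-Xf-\nabla f,\qquad
(\partial_t-\cA)Xf=B\nabla f-[\xi,Xf].
\]
Since $fv=S(4\nabla f+tXf)$, it follows that
\[
(\partial_t-\cA)(fv)=f\,\bigl(-3Sb-4Sa+tSBa-t[\xi,Sb]\bigr).
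\]
The second-order part of $\cA$ is $\Delta$, so the chain rule gives
\[
(\partial_t-\cA)(f\log f)=-f|a|^2,\qquad
(\partial_t-\cA)(f|v|^2)=2\ip{v}{(\partial_t-\cA)(fv)}-2f|\nabla v|^2,
\]
where $|\nabla v|^2=\sum_k|\partial_kv|^2$. Integrate against $\nu_*$ and use $\int\cA\varphi\,\dd\nu_*=0$. We obtain $H'=-\norm a^2$ and
\begin{equation}\label{eq:J}
J'=-2\norm{\nabla v}^2+2\E\ip{v}{-3Sb-4Sa+tSBa}-2\E\ip{v}{[\xi,tSb]} .
\end{equation}

\paragraph{The bracket term.}
We have $tSb=v-4Sa$ and $\ip{v}{[\xi,v]}=0$, so the last term of \eqref{eq:J} equals $8\E\ip{v}{[\xi,Sa]}$. Gaussian integration by parts, $\int\xi_k\varphi\,\dd\nu_*=\int\partial_k\varphi\,\dd\nu_*$, gives
\begin{equation}\label{eq:ibp}
\begin{aligned}
\E\ip{v}{[\xi,Sa]}&=\sum_k\int\partial_k\ip{v}{[e_k,S\nabla f]}\,\dd\nu_*\\
&=\sum_k\E\ip{\partial_kv}{[e_k,Sa]}
+\int\Bigl\langle v,\;S\sum_{k,l}[e_k,e_l]\,\partial_k\partial_lf\Bigr\rangle\,\dd\nu_* .
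\end{aligned}
\end{equation}
The double sum is zero, because $[e_k,e_l]$ is antisymmetric and $\partial_k\partial_lf$ is symmetric. By Cauchy--Schwarz and \eqref{eq:S},
\[
8\E\ip{v}{[\xi,Sa]}\le16\norm{\nabla v}\norm a\le2\norm{\nabla v}^2+32\norm a^2 .
\]

\paragraph{Collecting terms.}
Insert this in \eqref{eq:J}, multiply by $t\in[0,1]$, and use $tSb=v-4Sa$ again. By \eqref{eq:S} and $12-4t+t^2\le12$,
\begin{align*}
tJ'&\le-6J+2\E\ip{v}{(12-4t)Sa+t^2SBa}+32\norm a^2\\
&\le-6J+24\norm v\norm a+32\norm a^2\le-\tfrac{11}2J+320\norm a^2 .
\end{align*}
Also $t^2I_S\le\norm a^2+\norm{v-4Sa}^2\le2J+33\norm a^2$. Hence $5J+tJ'\le-\frac14t^2I_S+400\norm a^2$, and
\[
\Phi'=4t^3H-t^4\norm a^2+\frac{t^4}{400}(5J+tJ')\le4t^3H-\frac{t^6}{1600}I_S .
\]
This proves the lemma. \qed

\subsection{Proofs of Thms.~\ref{thm:key} and~\ref{thm:sde}}

\begin{proof}[Proof of Thm.~\ref{thm:key}]
Entropy does not increase along $P_t$, so we may take $\tau=1$. We may assume $H(\mu)<\infty$. By Lemma~\ref{lem:stab} and lower semicontinuity of $H$, we may also assume that $\nu$ is regular.

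Let $t\le1$ and evaluate $I$, $I_S$ and $\Phi$ along $\nu P_t$. We have $H(\mu P_t)\le H(\mu)$ and $W_2(\nu P_t,\mu P_t)\le w:=\sqrt2e^\ell W_2(\nu,\mu)$. Also $I\le(\ell^2+r)I_S$ by \eqref{eq:S}. Apply (F5) to $\nu P_t$ and $\mu P_t$, and then Young's inequality:
\begin{align*}
4t^3H(\nu P_t)&\le4t^3H(\mu)+4t^3w\sqrt{(\ell^2+r)I_S}+2Lw^2\\
&\le4t^3H(\mu)+\frac{t^6}{3200}I_S+\bigl(12800(\ell^2+r)+2L\bigr)w^2 .
\end{align*}
Define $A$ by writing the last term as $AW_2^2(\nu,\mu)$. By Lemma~\ref{lem:lsi}, $I_S\ge2H(\nu P_t)/\Theta\ge2H(\nu P_1)/\Theta$. So Lemma~\ref{lem:diss} gives
\[
\Phi'(t)\le4t^3H(\mu)+AW_2^2(\nu,\mu)-\frac{t^6}{1600\,\Theta}H(\nu P_1).
\]
Integrate over $[0,1]$, using $\Phi(0)=0$ and $\Phi(1)\ge H(\nu P_1)$:
\[
\Bigl(1+\frac1{11200\,\Theta}\Bigr)H(\nu P_1)\le H(\mu)+AW_2^2(\nu,\mu).
\]
The factor on the left is at least $1+8c\ge e^{4c}$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:sde}]
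For $t\le1$, use Lemma~\ref{lem:stab}. For $t\ge1$, apply Thm.~\ref{thm:key} once with $\mu=\nu_*$ and then $\lfloor t\rfloor-1$ times with $\mu=\nu$. Together with Lemma~\ref{lem:lsi}, this gives
\[
W_2^2(\nu_t,\nu_*)\le2\Theta H(\nu_t)\le2\Theta A\,e^{-4c\lfloor t\rfloor}\,W_2^2(\nu_0,\nu_*).\qedhere
\]
\end{proof}

\section{Proofs for Sec.~\ref{sec:disc}}\label{sec:proofdisc}

\subsection{Proof of Lemma~\ref{lem:block}}

Start the SDE and the sampler at the same random point, with the same noise. Put $M=\norm{\xi_0}+LD+\sqrt m$. By \eqref{eq:sde} and \eqref{eq:moment}, whenever $|s-s'|\le h$,
\[
\norm{d(g_s,g_{s'})}\le Mh,\qquad
\norm{\xi_s-\xi_{s'}}\le h(M+LD)+\sqrt{2mh}\le3M\sqrt h .
\]
Let $x_k=\norm{d(g_{kh},\tilde g_k)}$ and $y_k=\norm{\xi_{kh}-\tilde\xi_k}$. Subtracting the momentum equations over one step, and applying \eqref{eq:speed} to the position step, gives
\[
y_{k+1}\le y_k+Lh(x_k+Mh),\qquad
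x_{k+1}\le x_k+h\bigl(\max(y_k,y_{k+1})+3M\sqrt h\bigr).
\]
The maximum covers both versions of the position step. So $z_k=x_k+y_k$ satisfies $z_0=0$ and
\[
z_{k+1}\le(1+2\ell h)z_k+3\ell Mh^{3/2}.
\]
For $kh\le2$ this yields $z_k\le\frac32e^{4\ell}M\sqrt h$. \qed

\subsection{Proof of Thm.~\ref{thm:alg}}

Put $w_0=W_2(\nu_0,\nu_*)$ and $\varepsilon=\sqrt h\,(D+\sqrt m)$.

Suppose first that $h>1$. Couple the sampler with a stationary solution of the SDE, optimally at time $0$ and with the same noise. The positions differ by at most $D$ and the forces by at most $LD$. So \eqref{eq:duhamel} gives $W_2(\tilde\nu_k,\nu_*)\le e^{-kh}w_0+\ell D$, which suffices.

Now let $h\le1$. Set $n=\lceil1/h\rceil$ and $\tau=nh\in[1,2]$. Apply Lemma~\ref{lem:block} from the initial law $\tilde\nu_{jn}$, and use \eqref{eq:moment} with $\norm{\tilde\xi_0}\le w_0+\sqrt m$:
\begin{equation}\label{eq:blockerr}
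W_2(\tilde\nu_{jn+i},\,\tilde\nu_{jn}P_{ih})\le C(e^{-j}w_0+\varepsilon)\qquad(j\ge0,\ 0\le i\le n).
\end{equation}
Define $\sigma_0=\nu_*$ and $\sigma_{j+1}=\tilde\nu_{jn}P_\tau$. Then $W_2(\tilde\nu_{jn},\sigma_j)\le C(e^{-j}w_0+\varepsilon)$ for every $j\ge0$. Thm.~\ref{thm:key}, with $\nu=\tilde\nu_{jn}$ and $\mu=\sigma_j$, gives
\[
e^{4c}H(\sigma_{j+1})\le H(\sigma_j)+CA\,(e^{-2j}w_0^2+\varepsilon^2).
\]
Since $H(\sigma_0)=0$ and $4c\le1$, summing two geometric series yields
\[
H(\sigma_j)\le CA\,\bigl(e^{-4cj}w_0^2+\varepsilon^2/c\bigr).
\]
Write $k=jn+i$ with $0\le i<n$. By \eqref{eq:blockerr} and Lemmas~\ref{lem:stab} and~\ref{lem:lsi},
\begin{align*}
W_2(\tilde\nu_k,\nu_*)
&\le W_2(\tilde\nu_k,\tilde\nu_{jn}P_{ih})+C\,W_2(\tilde\nu_{jn},\sigma_j)+C\sqrt{2\Theta H(\sigma_j)}\\
&\le C\sqrt{\Theta A}\,\bigl(e^{-2cj}w_0+\sqrt\Theta\,\varepsilon\bigr).
\end{align*}
Finally $2j\ge kh-2$ and $A=C(1+r)$, which gives the stated bound. \qed

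\subsection{Proof of Rmk.~\ref{rmk:rest}}\label{sec:rest}

Give $\G$ the metric $|S^{-1}\cdot|$ of Sec.~\ref{sec:prooflsi}. It has the same geodesics and Ricci tensor as the original metric and dominates it. So (F5) holds for it with the same $L$, and its Fisher information is $I_S$.

Every element of $\G$ has the form $n\exp(x)$ with $n\in\N$, $x\in\n^\perp$ and $|x|\le D$. By Myers' bound for $\N$, the new diameter is at most $\pi\sqrt m+\ell D$. The change of metric thus increases $W_2$ by at most this amount. Repeating the proof of Thm.~\ref{thm:key} with $\mu=\nu_*$ and this form of (F5) gives
\[
H(\nu_0P_1)\le C(w_0^2+D^2+m).
\]
If $\xi_0=0$, then $w_0^2\ge m\ge1$, so the right side is at most $C(1+D)^2w_0^2$. Moreover, \eqref{eq:blockerr} then holds without the term $e^{-j}w_0$. Using this entropy bound in place of the first application of Thm.~\ref{thm:key}, in the proofs of Thms.~\ref{thm:sde} and~\ref{thm:alg}, proves the remark. \qed

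\end{document}
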